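\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb}
\title[Automorphisms fixing every ordering]{Automorphisms which fix every left--invariant ordering of a group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\gam}{\Gamma}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\begin{abstract}
We characterize the automorphisms of an arbitrary left--orderable group $G$ which act trivially on its space of left--invariant orderings. This extends theorems of Koberda for residually torsion--free nilpotent groups and of Clay and Zabanfahm for bi--orderable groups. When $G$ has no nontrivial abelian normal subgroup, we show that $\Aut(G)$ always acts faithfully on the orderings of $G\times\bZ$. It acts faithfully on the orderings of $G$ itself in many cases, including when $G$ is the group of a compact orientable $3$--manifold. In general the factor $\bZ$ is needed: we construct a left--orderable acylindrically hyperbolic group, all of whose left--invariant orderings are invariant under conjugation by every square.
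\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This article determines which automorphisms of a left--orderable group are invisible to its orderings.

An {\bf ordering} of a group $G$ will always mean a left--invariant total ordering. It is determined by its {\bf positive cone} $P=\{g\mid g>1\}$, and the positive cones form a compact subspace $LO(G)$ of $\{0,1\}^G$. The group is {\bf left--orderable} if $LO(G)$ is nonempty, and {\bf bi--orderable} if some ordering is also right--invariant. Automorphisms permute positive cones, which gives a homomorphism
\[\psi_a:\Aut(G)\to\Homeo(LO(G)).\]
We write $K=K(G)$ for its kernel.

Koberda proved in \cite{K} that $K$ is trivial when $G$ is finitely generated and residually torsion--free nilpotent, and he noted that it is nontrivial for the Klein bottle group. Morris treated commensurators of nilpotent groups in \cite{M}. The strongest result known to us is that of Clay and Zabanfahm \cite{CZ}: $K$ is trivial for nonabelian bi--orderable groups, and it consists of positive rational scalars for abelian ones. They also proved that $K$ is trivial for braid groups, for some mapping class groups and for certain extensions.

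Our main result needs no hypothesis beyond left--orderability. A subgroup of $G$ is {\bf relatively convex} if it is convex in some ordering. Each $g\in G$ lies in a smallest relatively convex subgroup, which we denote by $R(g)$.

\begin{thm}\label{t:main}
Let $G$ be a left--orderable group and let $\phi\in\Aut(G)$. Then $\phi\in K$ if and only if the following hold for each $g\in G$:
\begin{enumerate}
\item[(i)] $R(\phi(g))=R(g)$.
\item[(ii)] If $\chi:R(g)\to\bQ$ is a homomorphism and $\chi(g)>0$, then $\chi(\phi(g))>0$.
\end{enumerate}
If (i) holds for each $g$, then $\phi^2\in K$.
\end{thm}

For bi--orderable $G$, each $R(g)$ is abelian of rank at most one, and the theorems of Koberda and of Clay and Zabanfahm follow in a few lines. In general $R(g)$ can be very large, and we replace abelian group theory by a rigidity property of minimal actions.

The Klein bottle group and the scalar automorphisms suggest that abelian normal subgroups should be the only obstruction to faithfulness. After one stabilization, this is true. Let $\Aut(G)$ act on $G\times\bZ$ by fixing the second factor.

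\begin{thm}\label{t:stable}
For every left--orderable group $G$, the action of $\Aut(G)$ on $LO(G\times\bZ)$ has abelian kernel. The action is faithful if $G$ has no nontrivial abelian normal subgroup.
\end{thm}

Often no stabilization is required.

\begin{thm}\label{t:faithful}
Let $G$ be left--orderable. Then $\psi_a$ is injective in each of the following cases:
\begin{enumerate}
\item $G$ is nonabelian and has a faithful, minimal, orientation--preserving action on $\bR$.
\item $G$ has no nontrivial abelian normal subgroup and has a finite subnormal series with bi--orderable factors.
\item $G$ is acylindrically hyperbolic and splits nontrivially over a virtually polycyclic subgroup.
\item $G$ has no nontrivial abelian normal subgroup and is the fundamental group of a compact orientable $3$--manifold.
\end{enumerate}
\end{thm}

In particular, $\psi_a$ is injective for every closed orientable hyperbolic $3$--manifold group which has an ordering at all. A hyperbolic group with infinite outer automorphism group splits over a virtually cyclic group by work of Paulin and Rips (see \cite{BF}), so case (3) covers all left--orderable hyperbolic groups with $\Out(G)$ infinite.

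Our last result shows that the factor $\bZ$ cannot be removed from Theorem \ref{t:stable}, and that the hypothesis on splittings cannot be removed from case (3).

\begin{thm}\label{t:example}
There is a countable, left--orderable, acylindrically hyperbolic group $G$ such that every ordering of $G$ is invariant under conjugation by $g^2$ for all $g\in G$. In particular, $G$ has no nontrivial amenable normal subgroup, and yet $K(G)$ contains a nonabelian free group.
\end{thm}

The group we construct is not finitely generated. We do not know whether $K$ can be nontrivial for a finitely generated group without nontrivial abelian normal subgroups. In particular, we do not settle the case of all hyperbolic groups with $\Out(G)$ finite.

\section{Acknowledgements}
Several ideas below have earlier sources. Relatively convex subgroups were brought to this problem by Clay and Zabanfahm \cite{CZ}. The action used for Theorem \ref{t:stable} is a variant of a construction in Section 3 of their paper. The use of the elements $g^{-1}\phi(g)$ follows the theory of power automorphisms \cite{Co}. Rigidity of certain actions on the line in terms of fixed point data appears in work of Barthelm\'e and Mann \cite{BM}. Lemma \ref{l:bh} is a case of the relative Burns--Hale theorem of Antol\'in, Dicks and \v{S}uni\'c \cite{ADS}. Forcing convexity by means of inversions is the mechanism behind Tararin's groups (see \cite{KM}), and Lemma \ref{l:generic} adapts the classical combination of centralizer extensions with the Magnus embedding.

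\section{Minimal actions}
A {\bf line} will mean a nonempty, dense, Dedekind complete ordered set without endpoints. A line is connected in the order topology, so the intermediate value theorem holds. An action is {\bf minimal} if all its orbits are dense.

\begin{lemma}\label{l:rigid}
Let $H$ be a nonabelian group of order automorphisms of a line $X$, acting minimally. If $\phi\in\Aut(H)$ satisfies $\Fix(\phi(h))=\Fix(h)$ for all $h\in H$, then $\phi$ is the identity.
\end{lemma}
\begin{proof}
Let $H_1$ be the normal subgroup generated by the elements which have a fixed point. We first show that $H_1=H$. A group acting freely on a line inherits an Archimedean bi--invariant ordering, so it is abelian by H\"older's Theorem. Thus $H_1\neq 1$. By minimality $H_1$ has no global fixed point, so its orbits are unbounded in both directions. Suppose $g\notin H_1$. Each element $g'$ of $gH_1$ then moves all points in a single direction. If $h$ fixes $x$, then $g'h$ and $g'$ agree at $x$, so this direction is the same throughout $gH_1$. This is impossible, since each set $gH_1x$ is unbounded in both directions.

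Let $W$ be the normal subgroup of those $w\in H$ which preserve $\Fix(h)$ for every $h\in H$. For all $g,h\in H$ we have
\[\phi(g)\Fix(h)=\Fix(\phi(ghg^{-1}))=\Fix(ghg^{-1})=g\Fix(h),\]
so $g^{-1}\phi(g)\in W$. If $g$ has a fixed point, then so does $g^{-1}\phi(g)$. Since $H_1=H$, it suffices to prove that $W$ acts freely.

Suppose that $1\neq w\in W$ has a fixed point. Let $J$ be a component of $X\setminus\Fix(w)$ and let $a\in X$ be an endpoint of $J$. Choose $g\in H$ with $a\in gJ$, and put $w'=gwg^{-1}\in W$. The points $(w')^na$, for $n\in\bZ$, approach both ends of $gJ$, and they lie in $\Fix(w)$. The interval $J$ meets $gJ$ and avoids these points, so it lies between two of them. Hence $\overline{J}$ is a bounded closed interval with $g^{-1}\overline{J}\subset J$, and $g$ fixes a point of $J$. Since $\Fix(g)$ is closed and $w$--invariant, it contains $a$. This contradicts $g^{-1}a\in J$.
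\end{proof}

\section{Convex subgroups and extensions of orderings}
Let $G$ be left--orderable. We use the following standard facts, for which see \cite{ADS}, \cite{KM} and \cite[Lemma 2.1]{L}.
\begin{itemize}
\item A subgroup is relatively convex if and only if it is a point stabilizer in an order--preserving action of $G$ on a totally ordered set.
\item If $D$ is convex for a positive cone $P$, then $P\cap D$ may be replaced by any positive cone of $D$, and $D$ remains convex. In particular, relative convexity is transitive.
\item Any intersection of relatively convex subgroups is relatively convex.
\item A relatively convex subgroup $D$ is {\bf isolated}: if $g^n\in D$ and $n\neq 0$, then $g\in D$. In abelian groups the converse holds.
\end{itemize}

The convex subgroups of a fixed ordering form a chain. A {\bf jump} is a pair $C\subsetneq D$ of consecutive members of this chain. Each $g\neq 1$ lies in $D\setminus C$ for exactly one jump, and all elements of $gC$ have the same sign as $g$.

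\begin{lemma}\label{l:invariant}
Each $\phi\in K$ satisfies $\phi(C)=C$ for every relatively convex subgroup $C$.
\end{lemma}
\begin{proof}
Let $C$ be convex for $P$, and obtain $P'$ by reversing the ordering on $C$. The symmetric difference of $P$ and $P'$ is $C\setminus\{1\}$.
\end{proof}

\begin{prop}\label{p:jump}
Suppose that $\phi\in\Aut(G)$ maps each relatively convex subgroup onto itself, and let $(C,D)$ be a jump of some ordering. Then either $\phi(d)C=dC$ for all $d\in D$, or else $C$ is normal in $D$, the quotient is abelian, and $\phi$ acts on it as a nonzero rational scalar.
\end{prop}
\begin{proof}
Let $H$ be the image of $D$ in the automorphism group of the ordered set $\Omega=D/C$. If $H$ is abelian, then $C$ is normal and $H=D/C$. Preimages of isolated subgroups of $H$ are relatively convex. So $\phi$ preserves every one--dimensional subspace of $H\otimes\bQ$, and it is a scalar.

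Suppose that $H$ is nonabelian. The elements $d$ for which only finitely many points lie between $C$ and $dC$ form a convex subgroup. If this subgroup were $D$, then $\Omega$ would be isomorphic to $\bZ$ and $H$ would be abelian. So it is $C$, which means that $\Omega$ is densely ordered. Its Dedekind completion $X$ is a line.

Let $Y$ be a proper closed invariant subset of $X$. It misses the dense orbit $\Omega$. Let $I$ be the component of $X\setminus Y$ containing the point $C$. The stabilizer of $I$ is $\{d\mid dC\in I\}$, a convex subgroup strictly larger than $C$. It is therefore $D$, whence $I=X$ and $Y=\emptyset$. Thus $H$ acts minimally on $X$.

The stabilizer in $D$ of each point of $X$ is relatively convex, and hence preserved by $\phi$. So $\phi$ descends to an automorphism of $H$, which is trivial by Lemma \ref{l:rigid}.
\end{proof}

\section{The kernel of the action}
We can now prove the first two theorems.

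\begin{proof}[Proof of Theorem \ref{t:main}]
We have $R(\phi(g))=\phi(R(g))$, and $g$ lies in a relatively convex subgroup $C$ exactly when $R(g)\subset C$. So (i) holds for all $g$ if and only if $\phi$ maps each relatively convex subgroup onto itself.

Let $\phi\in K$. Then (i) holds by Lemma \ref{l:invariant}. Given $\chi$ as in (ii), choose an ordering of $G$ in which all elements of $R(g)$ with $\chi>0$ are positive. Then $\phi(g)$ is positive, so $\chi(\phi(g))\geq 0$. Equality is excluded because $\ker\chi$ is relatively convex and does not contain $g$.

Conversely, assume (i). Fix an ordering and an element $g>1$ with jump $(C,D)$, and apply Proposition \ref{p:jump}. In the first case, $\phi(g)$ and $\phi^2(g)$ lie in $gC$ and are positive. In the second, $\phi$ acts on $D/C$ as a scalar $q$, and $\phi^2(g)>1$ because $q^2>0$. Thus $\phi^2\in K$. If (ii) also holds, choose a homomorphism $D/C\to\bQ$ sending $gC$ to $1$, and let $\chi$ be the induced map on $R(g)\subset D$. Then $q=\chi(\phi(g))>0$, so $\phi(g)>1$.
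\end{proof}

From now on, $N$ denotes the normal subgroup of those $g\in G$ whose inner automorphism $\iota_g$ lies in $K$. Since $K$ is normal in $\Aut(G)$ and $\iota_g^{-1}\phi\iota_g\phi^{-1}$ is conjugation by $g^{-1}\phi(g)$, we have
\begin{equation}\label{e:N}
g^{-1}\phi(g)\in N\quad\text{for all } g\in G,\ \phi\in K.
\end{equation}
In particular, $N=1$ implies $K=1$.

\begin{cor}[Clay--Zabanfahm]\label{c:bi}
If $G$ is bi--orderable and nonabelian, then $K=1$. If $G$ is torsion--free abelian, then $K$ consists of positive rational scalars.
\end{cor}
\begin{proof}
For $g\neq 1$, the group $R(g)$ is abelian of rank one \cite[Lemma 2.2]{CZ}. The abelian case is now immediate from Theorem \ref{t:main}. In general, suppose that $\phi\in K$ moves $g$. Then $c=g^{-1}\phi(g)$ is a nontrivial element of $N\cap R(g)$. If $\iota_c$ moved some $h$, we would likewise find $1\neq c'\in N\cap R(h)$. Lemma \ref{l:invariant} would give $[c,c']\in R(g)\cap R(h)=1$. Centralizers in bi--orderable groups are isolated, so $c$ would commute with $h$ after all. Thus $c$ is central, and so is $g$. A nonabelian group is generated by its noncentral elements, so $\phi$ is trivial.
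\end{proof}

\begin{proof}[Proof of Theorem \ref{t:stable}]
Suppose that $\phi$ acts trivially on $LO(G\times\bZ)$. Every ordering of $G$ extends to $G\times\bZ$, so $\phi\in K$. Fix an ordering of $G$ and let $c\in N$. Right multiplication by $c$ preserves the ordering, so
\[(g,n)\cdot x=gxc^{-n}\]
is an order--preserving action of $G\times\bZ$ on $G$. The stabilizer of the identity is generated by $(c,1)$. By Lemma \ref{l:invariant} it contains $(\phi(c),1)$, so $\phi(c)=c$.

Thus $\phi$ fixes $N$ pointwise, and so $g$ and $\phi(g)$ induce the same automorphism of $N$. By \eqref{e:N}, the element $\delta_\phi(g)=g^{-1}\phi(g)$ lies in the center $Z(N)$. For two such automorphisms we have $\delta_{\phi\phi'}(g)=\delta_\phi(g)\delta_{\phi'}(g)$. So the kernel of the action embeds in the group of functions from $G$ to its abelian normal subgroup $Z(N)$. Both claims follow.
\end{proof}

\section{Hyperbolicity, splittings and $3$--manifolds}
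This section proves Theorem \ref{t:faithful}. A group is {\bf acylindrically hyperbolic} if it has a non--elementary acylindrical action on a Gromov hyperbolic space. We need only the following facts, which are Theorem 3.7, Corollary 2.2 and Theorem 2.8 in the paper \cite{MO} of Minasyan and Osin.

\begin{thm}\label{t:mo}\
\begin{enumerate}
\item An acylindrically hyperbolic group contains a nonabelian free group, has finite amenable radical, and is not a direct product of two infinite groups. Its infinite normal subgroups are acylindrically hyperbolic.
\item If $G=A*_CB$ with $A\neq C\neq B$, and $C\cap gCg^{-1}$ is finite for some $g\in G$, then $G$ is virtually cyclic or acylindrically hyperbolic.
\item The group of a compact orientable $3$--manifold is acylindrically hyperbolic, is virtually polycyclic, or has an infinite cyclic normal subgroup.
\end{enumerate}
\end{thm}

In a torsion--free acylindrically hyperbolic group, each nontrivial normal subgroup $M$ has trivial centralizer $M'$. Indeed, part (1) gives $M\cap M'=1$, and then applies to the normal subgroup $M\times M'$.

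\begin{lemma}\label{l:bottom}
Let $G$ be left--orderable and acylindrically hyperbolic, with $K\neq 1$. Then no ordering of $G$ has a smallest nontrivial convex subgroup, and no nontrivial relatively convex subgroup is bi--orderable.
\end{lemma}
\begin{proof}
If $(1,D)$ is a jump, then $[N,N]$ centralizes $D$ by Lemma \ref{l:invariant} and Proposition \ref{p:jump}. So $[N,N]=1$, whence $N=1$ and $K=1$. A nontrivial bi--orderable relatively convex subgroup contains a relatively convex abelian subgroup $D$ of rank one, and then $(1,D)$ is a jump.
\end{proof}

\begin{lemma}\label{l:bh}
Let $Z$ be a subgroup of a left--orderable group $D$. Suppose that for each nonempty finite $X\subset D\setminus Z$, some nonzero homomorphism $\langle Z,X\rangle\to\bZ$ vanishes on $Z$. Then $Z$ is relatively convex.
\end{lemma}
\begin{proof}
Call a choice of signs $\epsilon$ on $X\subset D\setminus Z$ good if no product of elements $x^{\epsilon(x)}$ and elements of $Z$, with at least one factor of the first kind, lies in $Z$. Finite sets have good signs by induction: take $\chi$ as in the hypothesis, make $\chi(x^{\epsilon(x)})$ positive whenever $\chi(x)\neq 0$, and use good signs on $X\cap\ker\chi$. By compactness, $D\setminus Z$ has good signs. Declaring $gZ<hZ$ when $g^{-1}h$ is one of the $x^{\epsilon(x)}$ gives an invariant total order on $D/Z$.
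\end{proof}

\begin{proof}[Proof of Theorem \ref{t:faithful}]
(1) Point stabilizers are relatively convex, so Lemmas \ref{l:invariant} and \ref{l:rigid} apply.

(2) The terms of the series are relatively convex, so $K$ preserves them. Each ordering of a factor is induced by an ordering of $G$, so $[K,K]$ acts trivially on every factor by Corollary \ref{c:bi}. Automorphisms which are trivial on a normal subgroup and on its quotient commute with each other. By induction on the length of the series, $K$ is solvable. Hence $N$ is a solvable normal subgroup of $G$, and $N=1$.

(3) Suppose that $K\neq 1$, so that $N\neq 1$. The group $G$ acts minimally on the Bass--Serre tree $T$. Let $E$ be an edge stabilizer, and fix an ordering of $G$. Its nontrivial convex subgroups have trivial intersection by Lemma \ref{l:bottom}. They meet $E$ in a chain of isolated subgroups, and this chain is finite because its members have distinct Hirsch lengths. So some convex subgroup $D\neq 1$ has $D\cap E=1$. Since $N$ normalizes $D$ and has trivial centralizer, $N\cap D\supset[N,D]\neq 1$. Thus the groups in the chain $N\cap D\lhd N\lhd G$ are all acylindrically hyperbolic.

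Minimality on $T$ passes from a subgroup $H$ of $G$ to any nonamenable normal subgroup $S$ of $H$. Indeed, if $S$ contains a hyperbolic isometry, then its unique minimal subtree is $H$--invariant. Otherwise, either $S$ fixes a vertex, and hence all of $T$, or $S$ fixes an end. In both of these cases each finitely generated subgroup of $S$ fixes an edge, which would make $S$ amenable.

Therefore $D$ acts minimally on $T$, and some edge has trivial stabilizer in $D$. So $D$ is infinite cyclic or a nontrivial free product $D_1*D_2$. In the latter case, the kernel of $D\to D_1\times D_2$ is a nontrivial, free, relatively convex subgroup. Both cases contradict Lemma \ref{l:bottom}.

(4) Suppose that $K\neq 1$. By Theorem \ref{t:mo}, $G$ is acylindrically hyperbolic, and by case (3) it splits neither over the trivial group nor over $\bZ^2$. After capping off boundary spheres, the manifold is therefore irreducible, its incompressible tori are boundary parallel, and it is not Seifert fibered. By geometrization, $G$ is a discrete subgroup of $PSL_2(\mathbb{C})$. We refer to \cite{AFW} for this and for the facts about compact cores used next.

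By Lemma \ref{l:bottom}, $G$ has a proper nontrivial relatively convex subgroup $D$. It has infinite index because it is isolated. Let $Z$ be a maximal cyclic subgroup of $D$. A finitely generated group $H$ with $Z\subsetneq H\subset D$ is neither cyclic nor a lattice. So either $H\cong\bZ^2$, or a compact core of $\mathbb{H}^3/H$ has a boundary component of genus at least two. In both cases $b_1(H)\geq 2$, and some nonzero homomorphism $H\to\bZ$ kills $Z$. By Lemma \ref{l:bh}, $Z$ is relatively convex, contradicting Lemma \ref{l:bottom}.
\end{proof}

\section{Groups built from Lie algebras}
To prove Theorem \ref{t:example}, we need groups whose convex subgroups are the same in every ordering, and which are far from abelian. We obtain them by twisting nilpotent groups with signs.

Let $\mO$ be the ring of rationals with odd denominator. A {\bf signed lattice} is a Lie algebra $L$ over $\mO$, with a basis $\{e_\la\}$ indexed by a totally ordered set and with automorphisms $\sigma_\la$, such that:
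\begin{enumerate}
\item[(S1)] $[e_\la,e_\mu]$ is a combination of the $e_\nu$ with $\nu>\max(\la,\mu)$.
\item[(S2)] $\sigma_\la(e_\mu)=\pm e_\mu$, and the sign is $+$ when $\mu\leq\la$.
\end{enumerate}
We call $L'$ an {\bf extension} of $L$ if $L$ is a subalgebra spanned by part of the basis of $L'$, with the induced order and the restricted automorphisms. All our signed lattices have finite rank or are ascending unions of finite rank ones. They are thus locally nilpotent, and the Baker--Campbell--Hausdorff series defines a group $\exp(L\otimes\bQ)$.

The degree $n$ part of that series is a Lie polynomial with coefficients in $2^{1-n}\mO$ \cite[Chapter II, \S 8]{Bo}. Hence for $r,s\in L$,
\[\exp(4r)\exp(4s)=\exp(4r'),\quad\text{where } r'\in r+s+2L.\]
For $r=\sum r_\la e_\la$, put $\sigma_r=\prod\sigma_\la^{r_\la\bmod 2}$ and
\[\gamma(r)=\exp(4r)\,\sigma_r\in\exp(L\otimes\bQ)\rtimes\Aut(L).\]
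The $\sigma_\la$ commute, square to the identity and act trivially on $L/2L$. Therefore $\gam(L)=\gamma(L)$ is a group, and $\gamma(r)\mapsto r\bmod 2L$ is a homomorphism with kernel $\exp(8L)$. The multiplication law, written in terms of $r$, is unchanged in an extension $L'$. So $\gam(L)$ is naturally a subgroup of $\gam(L')$.

Write $\gam=\gam(L)$, $\gam_\la=\gamma(L_{\geq\la})$ and $\gam_\la^+=\gamma(L_{>\la})$, where the subscripts indicate spans of basis elements. The quotient $L/L_{>\la}$ is a signed lattice on which $\sigma_\mu$ is trivial for $\mu\geq\la$, and $\gam_\la^+$ is the kernel of the resulting map $\gam\to\gam(L/L_{>\la})$. The element $e_\la$ is central in $L/L_{>\la}$. It follows that $\gam_\la^+$ and $\gam_\la$ are normal, and that
\begin{equation}\label{e:layer}
\gam_\la/\gam_\la^+\cong\mO,\ \text{with each element of $\gam$ acting as $\pm 1$}.
\end{equation}
Every nontrivial element lies in $\gam_\la\setminus\gam_\la^+$ for a unique $\la$.

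Call $\xi\in L$ {\bf $\la$--odd} if $\sigma_\la\xi=-\xi$. Say that $L$ is {\bf saturated} if, whenever $\la<\mu$, the element $e_\mu$ is $\la$--odd or is a bracket of two $\la$--odd elements.

\begin{lemma}\label{l:forced}
If $L$ is saturated, then each $\gam_\la^+$ is convex in every ordering of $\gam$.
\end{lemma}
\begin{proof}
Fix an ordering. The group $\gam$ is locally virtually nilpotent, so it has no nonabelian free subsemigroup. The ordering is therefore Conradian \cite{LMR,Na}: for every jump $(C,D)$, the group $C$ is the kernel of a homomorphism $\tau:D\to\bR$.

We also use the Mal'cev correspondence \cite[Chapter 6]{S}. For any subgroup $H$ of $\exp(L\otimes\bQ)$, the rational span $\mathfrak h$ of $\log H$ is a Lie algebra, every element of $\exp\mathfrak h$ has a positive power in $H$, and homomorphisms $H\to\bR$ correspond to certain $\bQ$--linear maps $\mathfrak h\to\bR$.

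Let $t_\la=\gamma(e_\la)$, and let $C_\la$ be the largest convex subgroup not containing $t_\la$. We claim that $\exp(8\xi)\in C_\la$ for each $\la$--odd $\xi\neq 0$. Let $(C,D)$ be the higher of the jumps of $t_\la$ and $\exp(8\xi)$. On $D\cap\exp(8L)$ write $\tau=\ell\circ\log$ with $\ell$ linear. Then $\ell\circ\Ad t_\la=\ell$. Since $\sigma_\la$ fixes $e_\la$, the operator $\Ad t_\la$ preserves the $(-1)$--eigenspace of $\sigma_\la$ and acts there as $-\exp(4\ad e_\la)$. So $(1+\Ad t_\la)^m\xi=0$ for some $m$, and $2^m\ell(\xi)=0$. Thus $\exp(8\xi)\in C$, and $(C,D)$ must be the jump of $t_\la$. This proves the claim.

By saturation, the Lie algebra of $C_\la\cap\exp(8L)$ contains $L_{>\la}$. The square of each element of $\gam_\la^+$ lies in $\exp(8L_{>\la})$, and $C_\la$ is isolated. Hence $\gam_\la^+\subset C_\la$. In particular, $C_\la\subset C_\kappa$ when $\kappa\leq\la$.

Finally, let $g\in\gam_\kappa\setminus\gam_\kappa^+$ with $\kappa\leq\la$. By \eqref{e:layer}, $g^m\in t_\kappa^n\gam_\kappa^+$ for some nonzero $m$ and $n$. So $g\notin C_\kappa$, and hence $g\notin C_\la$. Therefore $C_\la=\gam_\la^+$.
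\end{proof}

We need two kinds of extension. The first leads to saturation.

\begin{lemma}\label{l:saturate}
A signed lattice $L$ with finite ordered basis $e_1,\ldots,e_n$ has a finite rank extension in which, for all $i<j\leq n$, the element $e_j$ is $i$--odd or is a bracket of two $i$--odd elements.
\end{lemma}
\begin{proof}
Consider the associative $\mO$--algebra with generators $e_j,x_j,y_j$, for $1\leq j\leq n$, and relations
\[e_je_i=e_ie_j+[e_j,e_i]\quad(i<j),\qquad x_jy_j=y_jx_j+e_j,\]
where $[e_j,e_i]$ is computed in $L$. Read from left to right, these form a terminating rewriting system. Its only overlaps are the words $e_ke_je_i$, which are resolved by the Jacobi identity. By the Diamond Lemma \cite{Be}, the reduced words form a basis.

Give $x_j$ and $y_j$ the weight $3^j$, give $e_j$ the weight $2\cdot 3^j$, and extend additively to words. By (S1), rewriting never lowers weight. So the reduced words of weight greater than $2\cdot 3^n$ span an ideal. Let $L'$ be the span of the nonempty reduced words modulo this ideal, with the commutator bracket. Order its basis by weight, breaking ties arbitrarily. Then $L'$ contains $L$ and satisfies (S1).

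Extend $\sigma_i$ as follows. For $j\leq i$, it fixes $x_j$ and $y_j$. For $j>i$ with $\sigma_ie_j=\epsilon e_j$, put
\[\sigma_ix_j=-x_j,\qquad\sigma_iy_j=-\epsilon y_j.\]
The relations are preserved. A word of weight at most $2\cdot 3^i$ involves only letters of index at most $i$, so it is fixed by $\sigma_i$. Attach the identity automorphism to each new basis element. Then (S2) holds. For $j>i$, either $e_j$ is $i$--odd, or $e_j=[x_j,y_j]$ with $x_j$ and $y_j$ both $i$--odd.
\end{proof}

The second kind adjoins an element which commutes with a given subgroup and is otherwise in general position.

\begin{lemma}\label{l:generic}
Let $S\subset L$ be an extension of finite rank signed lattices, and let $F$ be a finite set of nontrivial elements of $\gam(L)*_{\gam(S)}\gam(L)$. There are a finite rank extension $L'$ of $L$ and an element $u\in\gam(L')$ such that:
\begin{enumerate}
\item[(a)] $u$ centralizes $\gam(S)$, and $u\in\gam(L')_\la^+$ for every index $\la$ of $L$.
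\item[(b)] $\gam(L)\cap u^{\pm 1}\gam(L)u^{\mp 1}=\gam(S)$.
\item[(c)] If $a,g,h\in\gam(L)$, $a\notin\gam(S)$ and $ugu^{-1}=a(uhu^{-1})a^{-1}$, then $g,h\in\gam(S)$.
\item[(d)] The homomorphism $\gam(L)*_{\gam(S)}\gam(L)\to\gam(L')$ given by $g\mapsto u^{-1}gu$ on the first factor and $g\mapsto ugu^{-1}$ on the second kills no element of $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
Weight the basis $e_1,\ldots,e_n$ of $L$ as before. In the enveloping algebra $U(L)$, use a Poincar\'e--Birkhoff--Witt basis in which the basis elements of $S$ are written last. Let $V_0$ be the quotient of $U(L)$ by $U(L)S$ and by the monomials of weight greater than $2\cdot 3^n$. It has a basis consisting of the monomials of weight at most $2\cdot 3^n$ in the $e_j\notin S$. The action of $L$ raises weight, and the $\sigma_\la$ act diagonally. So $\gam(L)$ acts on $V_0\otimes\bQ$.

Let $v_0$ be the class of $1$. It is fixed by the $\sigma_\la$, and for $r\in L$ we have $rv_0=0$ exactly when $r\in S$. So the stabilizer of $v_0$ is $\gam(S)$. Each vector in the orbit of $v_0$ has $v_0$--coordinate $1$, so no two are proportional. For $m\geq 3$, put $V=V_0^{\otimes m}$ and $v=v_0^{\otimes m}$. Then $v$ also has stabilizer $\gam(S)$. Any $m+1$ or fewer distinct vectors in its orbit are linearly independent, since each is separated from the others by a product of $m$ linear forms on $V_0\otimes\bQ$.

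Let $J=\bigoplus_{i=1}^dV^{\otimes i}$ be the truncated tensor algebra, with the commutator bracket. The Lie algebra $L$ acts on it by derivations, and the $\sigma_\la$ act diagonally. Put $L'=L\ltimes J$. List the basis tensors after the basis of $L$, ordered by degree and then by weight, and attach the identity automorphism to each. This is an extension of $L$. Let $u=\gamma(2v)=\exp(8v)$. Then $gug^{-1}=\exp(8gv)$ for $g\in\gam(L)$, and (a) holds.

Modulo tensors of degree at least two, $ugu^{-1}$ becomes the element $(8(v-gv),g)$ of $(V\otimes\bQ)\rtimes\gam(L)$. If $ugu^{-1}\in\gam(L)$, then $gv=v$. This gives (b) for one sign, and conjugating by $u^{-1}$ gives the other. The equation in (c) yields $g=aha^{-1}$ and
\[v+gav=av+gv.\]
Since $av\neq v$, linear independence forces $gv=v$ and $gav=av$. This proves (c).

The homomorphism in (d) factors through the HNN extension
\[\langle\gam(L),z\mid [z,\gam(S)]=1\rangle=\Phi\rtimes\gam(L)\]
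by $z\mapsto u$, where $\Phi$ is free on the conjugates $gzg^{-1}$ for $g\in\gam(L)/\gam(S)$. The amalgam embeds in this group by Britton's Lemma. Elements outside $\Phi$ survive in $\gam(L')$, as one sees modulo $J$. The elements of $F\cap\Phi$ involve finitely many free generators $gzg^{-1}$. Choose $m$ so that the corresponding vectors $gv$ are independent. By the Magnus embedding theorem, the elements $\exp(8gv)$ freely generate a free group in the completed tensor algebra of $V\otimes\bQ$. Thus (d) holds for large $d$.
\end{proof}

\section{A final example}
We now prove Theorem \ref{t:example}. The group will be an amalgam of two copies of a group $\gam(L)$, with $L$ saturated, over a third copy. The third copy will meet one of its conjugates trivially, but it will still surject onto every quotient $\gam/\gam_\la^+$ of each factor.

We construct finite rank signed lattices $L^0\subset L^1\subset\cdots$, with groups $\gam^k=\gam(L^k)$, and elements $u_k\in\gam^{k+1}$ given by Lemma \ref{l:generic} for the pairs $L^{k-1}\subset L^k$. Start with $L^0=0$ and $L^1$ of rank one. Put
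\[p_0^\pm=1,\qquad p_k^\pm=u_1^{\pm 1}\cdots u_k^{\pm 1}\in\gam^{k+1}.\]

Suppose that $L^k$ and $u_1,\ldots,u_{k-1}$ have been chosen. Define $\theta_\pm:\gam^{k-1}\to\gam^k$ by $\theta_\pm(c)=p_{k-1}^\pm c\,(p_{k-1}^\pm)^{-1}$. Let $G^k$ be the amalgam of two copies of $\gam^k$, labelled $+$ and $-$, in which $\theta_+(c)$ is identified with $\theta_-(c)$ for $c\in\gam^{k-1}$. For $k\geq 2$, property (a) shows that $\theta_\pm$ extends the map of the previous stage, and (b) gives
\begin{equation}\label{e:meet}
\theta_\pm(\gam^{k-1})\cap\gam^{k-1}=\theta_\pm(\gam^{k-2}).
\end{equation}
By normal forms, $G^{k-1}$ embeds in $G^k$. Fix an enumeration of $G^k\setminus\{1\}$, and let $F_k$ consist of the first $k$ terms from each of the enumerations for $G^1,\ldots,G^k$.

The maps $g\mapsto(p_{k-1}^\pm)^{-1}g\,p_{k-1}^\pm$ on the two factors identify $G^k$ with $\gam^k*_{\gam^{k-1}}\gam^k$. Apply Lemma \ref{l:generic} to $F_k$, obtaining $L'$ and $u_k$. Then apply Lemma \ref{l:saturate} to $L'$, obtaining $L^{k+1}$. By (d), the homomorphism
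\[\rho_k:G^k\to\gam^{k+1},\qquad g\mapsto(p_k^\pm)^{-1}g\,p_k^\pm\ \text{ on the factor labelled }\pm,\]
kills no element of $F_k$. Note that $\rho_k(\theta_\pm(c))=c$ for $c\in\gam^{k-1}$.

The union $L=\bigcup L^k$ is saturated. Put $\gam=\gam(L)$ and
\[G=\bigcup_k G^k=A*_CB.\]
Here $A$, $B$ and $C$ are copies of $\gam$, and $C$ is embedded in $A$ and $B$ by $\theta_+$ and $\theta_-$. The group $G$ is countable.

\begin{lemma}\label{l:ah}
The group $G$ is acylindrically hyperbolic.
\end{lemma}
\begin{proof}
Let $1\neq a\in\gam^1$. Repeated use of \eqref{e:meet} shows that $a\notin\theta_\pm(\gam)$, so $A\neq C\neq B$. Suppose that $\theta_+(g)=a\theta_+(h)a^{-1}$, with $g,h\in\gam^k$ and $k\geq 1$. The element $a'=(p_{k-1}^+)^{-1}a\,p_{k-1}^+$ lies in $\gam^k\setminus\gam^{k-1}$, and
\[u_kgu_k^{-1}=a'(u_khu_k^{-1})(a')^{-1}.\]
By (c), $g,h\in\gam^{k-1}$. Descending to $\gam^0$ gives $g=1$. Viewing $a$ in $A$, we get $C\cap aCa^{-1}=1$. Since $G$ contains $\gam^1\cong\mO$, it is not virtually cyclic, and Theorem \ref{t:mo}(2) applies.
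\end{proof}

If $\la$ is an index of $L^{k+1}$, then $u_j\in\gam_\la^+$ for all $j>k$, by (a). So the maps $\rho_j$ with $j\geq k$ are compatible modulo $\gam_\la^+$. They define a homomorphism
\[\pi_\la:G\to\gam/\gam_\la^+,\]
whose kernel we call $G_\la^+$. These homomorphisms are compatible as $\la$ varies. Each of $A$, $B$ and $C$ maps onto $\gam/\gam_\la^+$, and meets $G_\la^+$ in its own copy of $\gam_\la^+$. We call these copies $A_\la^+$, $B_\la^+$ and $C_\la^+$.

Each $g\neq 1$ in $G$ lies in some $F_k$. Then $\rho_k(g)\in\gam_\la\setminus\gam_\la^+$ for an index $\la$ of $L^{k+1}$, so that
\begin{equation}\label{e:level}
1\neq\pi_\la(g)\in\gam_\la/\gam_\la^+\cong\mO.
\end{equation}
This $\la$ is unique, and we call it the {\bf level} of $g$. Giving $g$ the sign of $\pi_\la(g)\in\mO$ defines a positive cone. Thus $G$ is left--orderable.

\begin{lemma}\label{l:convex}
Each $G_\la^+$ is convex in every ordering of $G$.
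\end{lemma}
\begin{proof}
Let $M=\langle A_\la^+,B_\la^+\rangle$. It is normalized by $C$, and we have $A=A_\la^+C$ and $B=B_\la^+C$. Hence $G=MC$ and $G_\la^+=MC_\la^+=M$.

Fix an ordering of $G$. Lemma \ref{l:forced} applies to its restrictions to $A$, $B$ and $C$. Let $I$ be the convex hull of $C_\la^+$ in the ordered set $G$. Take $1\neq a\in A_\la^+$, of level $\mu>\la$, and choose $c\in C$ with $\pi_\mu(c)=\pi_\mu(a^2)$. Then $c\in C_\la^+$. The coset $a^2A_\mu^+$ is convex in $A$, contains $c$, and does not contain $a$. So $a$ lies between $1$ and $c$. It follows that $I$ is also the convex hull of $A_\la^+$, and likewise of $B_\la^+$.

The convex hull of a subgroup is invariant under left multiplication by that subgroup. So $MI=I$, and in particular $M\subset I$. Conversely, suppose that $mc\in I$, with $m\in M$ and $c\in C$. Then $c\in I\cap C$, which equals $C_\la^+$ because $C_\la^+$ is convex in $C$. Thus $I=M$.
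\end{proof}

\begin{proof}[Proof of Theorem \ref{t:example}]
We have seen that $G$ is countable, left--orderable and acylindrically hyperbolic. Let $g\in G$, and let $h\neq 1$ have level $\la$. By \eqref{e:layer} and \eqref{e:level},
\[g^2hg^{-2}\in hG_\la^+.\]
By Lemma \ref{l:convex}, $h$ and $g^2hg^{-2}$ have the same sign in every ordering. So conjugation by $g^2$ lies in $K(G)$.

Since $G$ is torsion--free, Theorem \ref{t:mo}(1) shows that its amenable radical, and hence its center, is trivial. It also gives a free subgroup $\langle x,y\rangle$ of rank two. The conjugations by $x^2$ and $y^2$ generate a nonabelian free subgroup of $K(G)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ADS}Y. Antol\'in, W. Dicks and Z. \v{S}uni\'c. Left relatively convex subgroups. In {\it Topological methods in group theory}, London Math. Soc. Lecture Note Ser. 451, 2018.
\bibitem{AFW}M. Aschenbrenner, S. Friedl and H. Wilton. {\it $3$--manifold groups}. European Mathematical Society, 2015.
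\bibitem{BM}T. Barthelm\'e and K. Mann. Orbit equivalences of $\bR$--covered Anosov flows and hyperbolic--like actions on the line. arXiv:2012.11811.
\bibitem{Be}G. M. Bergman. The diamond lemma for ring theory. {\it Adv. Math.} 29, 178--218, 1978.
\bibitem{BF}M. Bestvina and M. Feighn. Stable actions of groups on real trees. {\it Invent. Math.} 121, 287--321, 1995.
\bibitem{Bo}N. Bourbaki. {\it Lie groups and Lie algebras, Chapters 1--3}. Springer, 1989.
\bibitem{CZ}A. Clay and S. Zabanfahm. Automorphisms acting on the left-orderings of a bi-orderable group. {\it New York J. Math.} 23, 67--82, 2017. Numbering as in arXiv:1610.07223.
\bibitem{Co}C. D. H. Cooper. Power automorphisms of a group. {\it Math. Z.} 107, 335--356, 1968.
\bibitem{K}T. Koberda. Faithful actions of automorphisms on the space of orderings of a group. {\it New York J. Math.} 17, 783--798, 2011.
\bibitem{KM}V. M. Kopytov and N. Ya. Medvedev. {\it Right-ordered groups}. Plenum, New York, 1996.
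\bibitem{L}P. A. Linnell. Left ordered groups with no nonabelian free subgroups. {\it J. Group Theory} 4, 153--168, 2001.
\bibitem{LMR}P. Longobardi, M. Maj and A. H. Rhemtulla. Groups with no free subsemigroups. {\it Trans. Amer. Math. Soc.} 347, 1419--1427, 1995.
\bibitem{MO}A. Minasyan and D. Osin. Acylindrical hyperbolicity of groups acting on trees. {\it Math. Ann.} 362, 1055--1105, 2015. Numbering as in arXiv:1310.6289.
\bibitem{M}D. W. Morris. The space of bi-invariant orders on a nilpotent group. {\it New York J. Math.} 18, 261--273, 2012.
\bibitem{Na}A. Navas. On the dynamics of (left) orderable groups. {\it Ann. Inst. Fourier} 60, 1685--1740, 2010.
\bibitem{S}D. Segal. {\it Polycyclic groups}. Cambridge University Press, 1983.
\end{thebibliography}
\end{document}
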